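\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\HH{{\mathrm H}}
\def\ST{{\mathbf S}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\Lie{\mathrm{Lie}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Hdg{\mathrm{Hdg}}
\def\hdg{\mathrm{hdg}}
\def\Tr{\mathrm{Tr}}
\def\ad{\mathrm{ad}}
\def\U{\mathrm{U}}
\def\RR{\mathfrak{R}}
\def\sL{\mathfrak{sl}}
\def\g{{\mathfrak g}}
\def\s{{\mathfrak s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Hodge groups of superelliptic jacobians]{Hodge groups of superelliptic jacobians by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We fix a subfield $K$ of $\C$, with algebraic closure $\bar K\subset\C$ and
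absolute Galois group $\Gal(K)$. The endomorphism ring of a complex abelian
variety $Z$ is denoted by $\End(Z)$, the algebra $\End(Z)\otimes\Q$ by
$\End^0(Z)$, and the Hodge group by $\Hdg(Z)$.

Let $f(x)\in K[x]$ have degree $n\ge 4$ and $n$ distinct roots. We regard its
Galois group $\Gal(f)$ over $K$ as a group of permutations of the set $\RR$ of
these roots. Let $q=p^r>2$ be a power of a prime $p\nmid n$, let $\zeta\in\C$ be
a primitive $q$th root of unity, and let $C_{f,q}$ be the smooth projective
model of the curve $y^q=f(x)$. The covering $(x,y)\mapsto(x,y^p)$ gives a
homomorphism of jacobians $J(C_{f,q})\to J(C_{f,q/p})$, whose target is zero
when $q=p$. The identity component of the kernel is an abelian variety
$J=J^{(f,q)}$ over $K$. The automorphism $\delta:(x,y)\mapsto(x,\zeta y)$ acts
on $J$ and generates a field
$$E=\Q[\delta]\cong\Q(\zeta)$$
inside $\End^0(J)$.

The canonical polarization of $J(C_{f,q})$ restricts to a $\delta$-invariant
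polarization of $J$. If we fix a nonzero $\theta\in E$ with
$\bar\theta=-\theta$, then its Riemann form equals $\Tr_{E/\Q}(\theta\phi_q)$
for a unique Hermitian form $\phi_q$ on the $E$-vector space $\HH_1(J,\Q)$. The
unitary group $\U(\HH_1(J,\Q),\phi_q)$, regarded as an algebraic group over
$\Q$, contains $\Hdg(J)$. Our aim is a short proof of the following theorem of
Xue and Zarhin \cite[Theorem 0.1]{XZ}.

\begin{thm}
\label{main}
Let $\Gal(f)$ be either $\Sn$ with $n\ge4$ or $\An$ with $n\ge5$. Let $n>q$, and
assume that we are in one of the following cases:
\begin{itemize}
\item[(A)] $q<n<2q$;
\item[(B)] $p\ne2$ and $n\not\equiv1\pmod q$;
\item[(C)] $p=2$, $n\not\equiv1\pmod q$ and $n\not\equiv q-1\pmod{2q}$.
\end{itemize}
Then $\Hdg(J)=\U(\HH_1(J,\Q),\phi_q)$.
\end{thm}

\begin{rem}
None of the three cases can occur for $q=2$, so the convention $q>2$ loses
nothing. We do not assume that $K$ contains $\zeta$.
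\end{rem}

The proof in \cite{XZ} follows a plan of Ribet \cite{Ribet3}: find a full
special linear algebra on one eigenspace of $E$, carry it to the other
eigenspaces, show that the resulting factors are independent, and add the
center. We keep this plan and change the tools.

The main step is Serre's lemma on operators with two eigenvalues of coprime
multiplicities \cite[Sect.~4, Prop.~5]{Serre}. To obtain it, Xue and Zarhin show
that the Lie algebra is simple by a theorem from \cite{ZarhinChicago}, pass to an
algebraic group, and apply a result of \cite{Serre} on centers of simple groups.
The sequel \cite{Xue}, which treats $n<q$, relies on the same argument. We prove
the lemma directly, by taking the trace of a sum of coroots. This requires no
reduction to simple algebras, no algebraic groups and no classification. The
underlying principle is familiar: a biregular bipartite graph with at least one
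edge, whose two parts have coprime sizes, is complete. We have not seen it applied
to Serre's lemma before. For the independence of the factors, we tell them apart
by a single integer, the rank of the adjoint action of the Hodge operator. This
replaces Goursat's lemma, the description of the automorphisms of $\sL_d$, and
Ribet's lemma on subalgebras of products.

Two further theorems are quoted in \cite{XZ}: the equality $\End^0(J)=E$
\cite{ZarhinM,ZarhinMZ,ZarhinCS} and the determination of the center of
$\Hdg(J)$ \cite{XZcenter}. We quote neither. What we need from them is proved in
Propositions \ref{center} and \ref{fourier}, by short forms of the methods of
those papers. Apart from standard facts about curves, abelian varieties and root
systems, the only result we use is Dirichlet's theorem that $L(1,\chi)\ne0$.

Section \ref{AV} states a criterion for a Hodge group to be the whole unitary
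group (Theorem \ref{criterion}) and derives Theorem \ref{main} from it. The
hypotheses of the criterion are verified in Sections \ref{arith} and \ref{endo}.
Serre's lemma is proved in Section \ref{Lie}, and the criterion itself in
Section \ref{dimension}.

\section{Complex abelian varieties with multiplications}
\label{AV}

Let $Z$ be a polarized complex abelian variety. Let $E\subset\End^0(Z)$ be a CM
field of degree $2g$ that contains the identity and on which the Rosati
involution is complex conjugation. Put
$$V=\HH_1(Z,\Q),\qquad d=\dim_EV,\qquad E_-=\{c\in E\mid\bar c=-c\}.$$
As above, the polarization gives a Hermitian form $\phi$ on $V$. The $\Q$-group
$\U(V,\phi)$ is connected of dimension $gd^2$.

The space $V\otimes_\Q\C$ is the direct sum of the $d$-dimensional spaces
$V_\sigma=V\otimes_{E,\sigma}\C$, where $\sigma$ runs over the embeddings
$E\hookrightarrow\C$. It also has the Hodge decomposition
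$H^{-1,0}\oplus H^{0,-1}$, in which $H^{-1,0}\cong\Lie(Z)$. Let $n_\sigma$ be the
multiplicity of $\sigma$ in $\Lie(Z)$, or equivalently in the dual space
$\Omega^1(Z)$. Then $n_\sigma+n_{\bar\sigma}=d$. Let $\eta$ be the operator equal
to $1/2$ on $H^{-1,0}$ and to $-1/2$ on $H^{0,-1}$. On $V_\sigma$ these
eigenvalues have multiplicities $n_\sigma$ and $d-n_\sigma$.

We use the following basic properties of the Hodge group
\cite{Deligne,Ribet3}. It is a connected reductive $\Q$-subgroup of
$\U(V,\phi)$. The centralizer of its Lie algebra $\hdg$ in $\End_\Q(V)$ is
$\End^0(Z)$, and $\hdg\otimes_\Q\C$ contains $\eta$.

\begin{thm}
\label{criterion}
Assume that $d\ge2$ and that
\begin{itemize}
\item[(i)] the integers $n_\sigma$ are pairwise distinct;
\item[(ii)] $n_\tau$ is prime to $d$ for some embedding $\tau$;
\item[(iii)] $\sum_\sigma n_\sigma\sigma(c)\ne0$ for every nonzero $c\in E_-$;
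\item[(iv)] the centralizer $D$ of $E$ in $\End^0(Z)$ has center $E$.
\end{itemize}
Then $\Hdg(Z)=\U(V,\phi)$.
\end{thm}

The proof is given in Section \ref{dimension}.

\begin{proof}[Proof of Theorem \ref{main}]
The regular differentials on $C_{f,q}$ have the well-known basis
$$x^{j-1}\,dx/y^i,\qquad 0<i<q,\quad 1\le j\le[ni/q]$$
(see, e.g., \cite{ZarhinM}). Those with $p\mid i$ span the differentials that
come from $C_{f,q/p}$, so the others give a basis of $\Omega^1(J)$. For $p\nmid i$
let $\sigma_i:E\hookrightarrow\C$ send $\delta$ to $\zeta^{-i}$. For $Z=J$ we
obtain
\begin{equation}
\label{mult}
n_{\sigma_i}=[ni/q]\quad(0<i<q,\ p\nmid i),\qquad d=n-1.
\end{equation}
These multiplicities are distinct because $n>q$. Conditions (ii), (iii) and (iv)
are Propositions \ref{coprime}, \ref{fourier} and \ref{center}; for the last one,
note that $n=4$ forces $q=3$. So Theorem \ref{criterion} applies.
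\end{proof}

\section{Arithmetic properties of integral parts}
\label{arith}

The first proof condenses \cite[Sect.~2]{XZ}, where the same two candidates for
$i$ appear.

\begin{prop}
\label{coprime}
In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)} there is an integer $i$ with
$0<i<q$ and $p\nmid i$ for which $[ni/q]$ is prime to $n-1$.
\end{prop}

\begin{proof}
In case (A) take $i=1$. In the other cases write
$$t=\gcd(n-1,q),\qquad n-1=tu,\qquad q=tv.$$
Here $v>1$, so $p\mid v$ and $p\nmid u$. Every integer solution $(i,a)$ of
$ui-va=1$ satisfies $p\nmid i$, $\gcd(a,u)=1$ and
\begin{equation}
\label{division}
ni=qa+(t+i).
\end{equation}
Take the solution with $0<i<v$. If $t>1$ and $p\mid a$, replace it by
$(i+v,a+u)$. Now $a$ is prime to $tu=n-1$, and $0<i<\min(2v,q)$. It suffices to
show that $t+i\le q$. Indeed, equality is impossible since $q\nmid ni$, so
\eqref{division} will give $a=[ni/q]$.

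For $t=1$ the inequality is clear. For $t\ge3$ we have $(t-2)(v-1)\ge1$, whence
$t+i\le t+2v-1\le tv=q$. For $t=2$ it can fail only if $i=q-1$. Then
\eqref{division} reads $n+1=q(n-a-1)$, with $p=2$ and with $n$ and $a$ odd. Thus
$n+1\equiv q\pmod{2q}$, which (C) excludes.
\end{proof}

The next proof uses Fourier analysis on $(\Z/q\Z)^*$, as in \cite{XZcenter} and,
earlier, in Kubota's work on ranks of CM types \cite{Kubota}. We need the fact
that
\begin{equation}
\label{dirichlet}
B_{1,\chi}=\frac1q\sum_{i=1}^{q-1}i\chi(i)\ne0
\quad\text{for every odd Dirichlet character $\chi$ modulo $q$.}
\end{equation}
Since $q$ is a prime power, such a $\chi$ coincides on $\Z$ with the primitive
character that induces it. So \eqref{dirichlet} is the classical statement that
$B_{1,\chi}$ is a nonzero multiple of $L(1,\bar\chi)\ne0$
\cite[Ch.~4]{Washington}.

\begin{prop}
\label{fourier}
Let $c\in\Q[\delta]$ satisfy $\bar c=-c$ and $\sum_i[ni/q]\,\sigma_i(c)=0$, where
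the sum is over $0<i<q$ with $p\nmid i$. Then $c=0$.
\end{prop}

\begin{proof}
The automorphism $\zeta\mapsto\zeta^j$ turns the hypothesis into
$\sum_i[ni/q]\,\sigma_{ij}(c)=0$, for every $j\in(\Z/q\Z)^*$. The function
$j\mapsto\sigma_j(c)$ is odd, so it is a linear combination
$\sum_\chi c_\chi\chi$ of odd characters. By the linear independence of
characters, $c_\chi\sum_i[ni/q]\chi(i)=0$ for each odd $\chi$. Now
$q[ni/q]=ni-\langle ni\rangle$, where $\langle ni\rangle$ is the least positive
residue of $ni$ modulo $q$. Therefore
$$\sum_i[ni/q]\chi(i)=(n-\bar\chi(n))B_{1,\chi}\ne0,$$
and all $c_\chi$ vanish.
\end{proof}

\section{Irreducible linear Lie algebras}
\label{Lie}

\begin{lem}[Serre]
\label{serre}
Let $W=A\oplus B$ be a complex vector space, where $a=\dim A$ and $b=\dim B$ are
coprime positive integers. Let $\g\subset\End(W)$ be a complex Lie subalgebra
that acts irreducibly and contains an operator acting on $A$ and $B$ by two
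different scalars. Then $[\g,\g]=\sL(W)$.
\end{lem}

\begin{proof}
Adding the scalars to $\g$ does not change $[\g,\g]$. So we may assume that $\g$
contains them, and hence contains the projector $e$ onto $A$ along $B$. Then $\g$
is the sum of the eigenspaces of $\ad\,e$:
$$\g_1=\g\cap\Hom(B,A),\quad \g_0=\g\cap(\End(A)\oplus\End(B)),\quad
\g_{-1}=\g\cap\Hom(A,B).$$
We have $\g_1\ne0$, since $B$ is not $\g$-stable. If $A'\subset A$ is
$\g_0$-stable, then $A'\oplus\g_{-1}A'$ is $\g$-stable, because
$\g_1\g_{-1}A'=[\g_1,\g_{-1}]A'\subset A'$. Hence $A$ is a simple $\g_0$-module,
and by symmetry so is $B$.

Being irreducible, $\g$ is the sum of the scalars and a semisimple algebra
\cite[\S19.1]{Humphreys}. Choose a Cartan subalgebra that contains $e$, and bases
of $A$ and $B$ that consist of weight vectors. Call their weights
$\mu_1,\dots,\mu_a$ and $\nu_1,\dots,\nu_b$, with repetitions allowed for now.
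Fix a root that takes the value $1$ on $e$, and let $S$ be the set of all roots
$\alpha$ of the same length with $\alpha(e)=1$. Consider the sum of the
corresponding coroots,
$$h=\sum_{\alpha\in S}h_\alpha .$$
If $\beta$ is a root with $\beta(e)=0$, then the reflection in $\beta$ permutes
$S$. So it fixes $h$, which means that $\beta(h)=0$. Thus $h$ commutes with
$\g_0$. By Schur's lemma, $h$ acts on $A$ by a scalar $k$ and on $B$ by a scalar
$-l$.

These scalars count roots. For $\alpha\in S$ write $h_\alpha=[x,y]$, where
$x\in\g_1$ and $y\in\g_{-1}$ are root vectors for $\alpha$ and $-\alpha$. Since
$x^2=0$, the relation $[h_\alpha,x]=2x$ reads $xyx=x$. Hence
$h_\alpha|_A=xy$ and $-h_\alpha|_B=yx$ are nonzero idempotents. In particular,
$\mu_i(h_\alpha)$ is $0$ or $1$. If it is $1$, then $y$ does not kill the $i$th
basis vector of $A$, so $\mu_i-\alpha$ is one of the $\nu_j$. Since
$k=\sum_{\alpha\in S}\mu_i(h_\alpha)$, we see that $k$ is a positive integer and
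that
\begin{equation}
\label{count}
\text{for each $i$, at least $k$ distinct weights $\nu_j$ satisfy }
\mu_i-\nu_j\in S.
\end{equation}
In the same way $l$ is a positive integer, and there are at least $l$ distinct
weights $\mu_i$.

Now $h$ has trace zero, so
$$ka=lb.$$
As $a$ and $b$ are coprime, $k\ge b$ and $l\ge a$. Therefore the $\nu_j$ are
distinct, the $\mu_i$ are distinct, and by \eqref{count} {\sl every} difference
$\mu_i-\nu_j$ lies in $S$.

These $ab$ roots are distinct. Indeed, if $\mu_i-\nu_j=\mu_{i'}-\nu_{j'}$, then
this root is the midpoint of $\mu_i-\nu_{j'}$ and $\mu_{i'}-\nu_j$. All three
have the same Euclidean length, so they coincide, and $i=i'$, $j=j'$. It follows
that $\g_1$ has dimension $ab$, and the opposite roots show the same for
$\g_{-1}$. Thus $\g$ contains $\Hom(B,A)$ and $\Hom(A,B)$, which generate
$\sL(W)$.
\end{proof}

\section{Endomorphisms of superelliptic jacobians}
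\label{endo}

Following Zarhin \cite{ZarhinM,ZarhinCS}, we let endomorphisms act on the group
$M$ of $\delta$-invariant points of $J$. Because of Proposition \ref{coprime}, we
have to do this only for a commutative algebra of endomorphisms. The description
of $M$ is known (\cite{Schaefer} for $q=p$, \cite{ZarhinM} in general), and we
recall its proof.

\begin{lem}
\label{torsion}
The $\Gal(K)$-module $M$ is isomorphic to the quotient of the permutation module
$\F_p^{\RR}$ by the constants.
\end{lem}

\begin{proof}
The element $1-\delta\in E$ has norm $p$, so $M$ has order $p^{n-1}$. For
$\alpha\in\RR$ let $\Delta_\alpha$ be the divisor $(\alpha,0)-\infty$, where
$\infty$ is the only point of $C_{f,q}$ at infinity. The divisors of $x-\alpha$
and $y$ are $q\Delta_\alpha$ and $\sum\Delta_\alpha$. Conversely, a function with
divisor $\sum m_\alpha\Delta_\alpha$ is an eigenvector of $\delta$. So it lies in
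$y^j\bar K(x)$ for some $j$, and all $m_\alpha$ are congruent to $j$ modulo $q$.
Hence the classes of the divisors $(q/p)\Delta_\alpha$ generate a copy of
$\F_p^{\RR}/\F_p$ in $J(C_{f,q})$. It has order $p^{n-1}$ and is fixed pointwise
by $\delta$.

It remains to see that these classes lie in $J$. They are the images of the
classes of the $\Delta_\alpha$ under $1+\delta+\dots+\delta^{q/p-1}$. This
endomorphism kills the differentials that come from $C_{f,q/p}$, so its image,
being connected, lies in $J$.
\end{proof}

\begin{prop}
\label{center}
Suppose that either $n\ge5$ and $\Gal(f)\supset\An$, or $(n,q)=(4,3)$ and
$\Gal(f)=\ST_4$. Let $F$ be the center of the centralizer of $E$ in $\End^0(J)$.
Then $F=E$.
\end{prop}

\begin{proof}
Put $G=\An$ in the first case and $G=\ST_4$ in the second. Recall why the
$G$-module $\bar M=M\otimes\bar\F_p$ is simple. As $p\nmid n$, it is the space of
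vectors in $\bar\F_p^{\RR}$ with sum zero, and any such vector $v\ne0$ is
nonconstant. If $n\ge5$, choose a $3$-cycle $s$ with $w=sv-v\ne0$, and then a
$3$-cycle $s'$ that meets the support of $w$ in exactly one point. The vector
$s'w-w$ is a nonzero multiple of a difference of two basis vectors, so it
generates $\bar M$. For $\ST_4$ one step with a transposition does the same.

The group $\Gal(K)$ acts on $\End(J)$ and sends $\delta$ to powers of $\delta$.
So it preserves $E$, $F$ and the order $R=F\cap\End(J)$. An element of $R$ that
kills $M=\ker(1-\delta)$ is divisible by $1-\delta$ in $\End(J)$, and hence in
$R$. Thus $R/(1-\delta)R$ is a commutative subalgebra of $\End_{\F_p}(M)$, of
dimension $[F:E]$, normalized by $G$. It has at least one common eigenspace in
$\bar M$, and $G$ permutes its common eigenspaces. Since $\bar M$ is simple, they
form a single orbit and their direct sum is $\bar M$. So the algebra is
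diagonalizable, and the number of eigenspaces equals $[F:E]$ and divides $n-1$.
For $n\ge5$ the simple group $\An$ acts trivially on every set with fewer than
$n$ elements. Hence $F=E$.

Now let $(n,q)=(4,3)$, and suppose that $[F:E]=3$. A transitive action of $\ST_4$
on three objects has image $\ST_3$. So $\Gal(K)$ acts on $R/(1-\delta)R$, and
therefore on $F$, through a nonabelian group. The Rosati involution preserves $F$
and commutes with $\Gal(K)$. Its fixed subalgebra $F^+\subset F$ is a product of
fields, by positivity, and $F=F^+\oplus F^+\sqrt{-3}$. Thus $\dim_\Q F^+=3$, and
$\Gal(K)$ acts on $F^+$ through a nonabelian group. This forces $F^+=\Q^3$, with
the three minimal idempotents permuted through $\ST_3$. The subgroup
$\Gal(K(\zeta))$, of index at most $2$, still permutes them transitively. So they
have equal ranks on the $\zeta^{-1}$-eigenspace of $\delta$ in $\Lie(J)$, which
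is defined over $K(\zeta)$. But by \eqref{mult} the three ranks add up to
$[4/3]=1$, a contradiction.
\end{proof}

\section{Dimensions of Hodge groups}
\label{dimension}

\begin{proof}[Proof of Theorem \ref{criterion}]
Put $\g=\hdg\otimes_\Q\C$, and let $\s=[\g,\g]$ be its semisimple part. Since
$\U(V,\phi)$ is connected, it is enough to prove that $\dim\g\ge gd^2$.

The $\g$-module $V_\tau$ is semisimple. Its endomorphism algebra is
$D\otimes_{E,\tau}\C$, which has center $\C$ by (iv). So $V_\tau$ is a sum of
copies of one simple module. The number of copies divides the multiplicities
$n_\tau$ and $d-n_\tau$ of the eigenvalues of $\eta$, which are coprime and
positive by (ii) and $d\ge2$. Hence $V_\tau$ is simple, and by Lemma \ref{serre}
the algebra $\s$ maps onto $\sL(V_\tau)$.

Let $L$ be the $E$-span of $[\hdg,\hdg]$ in $\End_E(V)$. For every $\sigma$ the
image of $\s$ in $\sL(V_\sigma)$ is $L\otimes_{E,\sigma}\C$, whose dimension does
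not depend on $\sigma$. So $\s$ maps onto every $\sL(V_\sigma)$. Let $\s_\sigma$
be the unique simple ideal of $\s$ that maps isomorphically onto
$\sL(V_\sigma)$. Computing in $\sL(V_\sigma)$, we find that
\begin{equation}
\label{rank}
\ad\,\eta\ \text{ has rank }\ 2n_\sigma(d-n_\sigma)\ \text{ on }\ \s_\sigma .
\end{equation}
This number determines the pair $\{n_\sigma,n_{\bar\sigma}\}$, and hence by (i)
the pair $\{\sigma,\bar\sigma\}$. So there are at least $g$ distinct ideals
$\s_\sigma$, and $\dim\s\ge g(d^2-1)$.

Finally, each $c\in E_-$ defines a linear form $x\mapsto\Tr_\Q(cx\mid V)$ on
$\hdg$. It vanishes on $[\hdg,\hdg]$, because $c$ commutes with $\hdg$. Its
complexification takes at $\eta$ the value
$$\sum_\sigma\left(n_\sigma-\frac d2\right)\sigma(c)=\sum_\sigma n_\sigma\sigma(c).$$
By (iii), the $g$-dimensional space $E_-$ therefore embeds into the dual of
$\hdg/[\hdg,\hdg]$. Hence $\dim\g\ge g(d^2-1)+g=gd^2$.
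\end{proof}

\begin{rem}
For $n\ge5$, a few more lines give Xue's extension \cite{Xue} of Theorem
\ref{main} to $n<q$, in cases (B) and (C). Only condition (i) is lost, and it
served only to show that $\s_{\sigma_i}=\s_{\sigma_{mi}}$ implies
$m\equiv\pm1\pmod q$. If this equality of ideals holds for one $i$, then it holds
for all $i$, as we see by applying $\Aut(\C)$. By \eqref{mult} and \eqref{rank},
multiplication by $m$ then preserves the set
$$T=\{\pm i\bmod q\mid 0<i<q/n,\ p\nmid i\}$$
of indices at which the rank is zero. Since $1\in T$, we have $m\in T$. If
$m\not\equiv\pm1$, we may thus assume that $1<m<q/n$. Let $j$ be the largest
integer prime to $p$ with $mj<q/n$, and let $j'\le j+2$ be the next integer prime
to $p$. Then $j'\le mj$, so $j'\in T$. But $q/n<mj'<3q/n<q-q/n$, so
$mj'\notin T$, a contradiction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Deligne} P. Deligne, {\em Hodge cycles on abelian varieties} (notes by
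J.S. Milne). Lecture Notes in Math. {\bf 900}, Springer, 1982, 9--100.

\bibitem{Humphreys} J.E. Humphreys, Introduction to Lie algebras and
representation theory. Graduate Texts in Math. {\bf 9}, Springer, 1972.

\bibitem{Kubota} T. Kubota, {\em On the field extension by complex
multiplication}. Trans. Amer. Math. Soc. {\bf 118} (1965), 113--122.

\bibitem{Ribet3} K. Ribet, {\em Hodge classes on certain types of abelian
varieties}. Amer. J. Math. {\bf 105} (1983), 523--538.

\bibitem{Schaefer} E.F. Schaefer, {\em Computing a Selmer group of a Jacobian
using functions on the curve}. Math. Ann. {\bf 310} (1998), 447--471.

\bibitem{Serre} J.-P. Serre, {\em Sur les groupes de Galois attach\'es aux
groupes $p$-divisibles}. Proc. Conf. Local Fields (Driebergen, 1966), Springer,
1967, 118--131.

\bibitem{Washington} L.C. Washington, Introduction to cyclotomic fields, second
edition. Graduate Texts in Math. {\bf 83}, Springer, 1997.

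\bibitem{Xue} J. Xue, {\em Hodge groups of certain superelliptic jacobians II}.
arXiv:1101.1743.

\bibitem{XZcenter} J. Xue, Yu.G. Zarhin, {\em Centers of Hodge groups of
superelliptic jacobians}. Transform. Groups {\bf 15} (2010), 449--482.

\bibitem{XZ} J. Xue, Yu.G. Zarhin, {\em Hodge groups of certain superelliptic
jacobians}. arXiv:0910.2676.

\bibitem{ZarhinChicago} Yu.G. Zarhin, {\em Linear irreducible Lie algebras and
Hodge structures}. Algebraic geometry (Chicago, 1989), Lecture Notes in Math.
{\bf 1479}, Springer, 1991, 281--297.

\bibitem{ZarhinM} Yu.G. Zarhin, {\em Endomorphism algebras of superelliptic
Jacobians}. Geometric methods in algebra and number theory, Progress in Math.
{\bf 235}, Birkh\"auser, 2005, 339--362.

\bibitem{ZarhinMZ} Yu.G. Zarhin, {\em Endomorphisms of superelliptic jacobians}.
Math. Z. {\bf 261} (2009), 691--707, 709; corrected version, arXiv:math/0605028.

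\bibitem{ZarhinCS} Yu.G. Zarhin, {\em Superelliptic Jacobians and central simple
representations}. arXiv:2305.12022.

\end{thebibliography}
\end{document}
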